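# A short proof that Fargues–Fontaine curves are geometrically simply connected

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kedlaya proved that the Fargues–Fontaine curve is simply connected after base change to any complete algebraically closed field. We give a short new proof. We show that a Frobenius-equivariant finite étale cover of a punctured polydisc has many bounded functions, and then use Lang's theorem to obtain many invariant functions. The proof uses neither $p$-adic differential equations nor the classification of vector bundles on the curve.

## 1. Introduction

Let $L$ be an algebraically closed field of characteristic $p$, complete for a nontrivial nonarchimedean absolute value. Let $E$ be a local field, of either characteristic, with residue field $\mathbb F_q\subset L$. Write $X_{L,E}$ for the associated adic Fargues–Fontaine curve.

**Theorem A** (Kedlaya [Ke21, Theorems 0.1 and 9.1]). *Let $F$ be any complete algebraically closed extension of $E$. Then $X_{L,E}\times_E F$ is connected, and every finite étale cover of it splits completely.*

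### Previous results

The case where $F$ is a completed algebraic closure of $E$ is due to Weinstein [We] and Fargues–Fontaine [FF]; see also [SW, Lecture 16]. Those proofs rest on the classification of vector bundles on $X_{L,E}$, due to Kedlaya, Hartl–Pink and Fargues–Fontaine.

To my knowledge, the only previous proof for general $F$ is that of [Ke21]. It starts from the special case and enlarges $F$ by transfinite induction, one variable at a time. Cyclic covers of degree $p$ are handled by an Artin–Schreier computation with Hahn series. General covers are handled by studying radii of convergence of $p$-adic differential equations in families, with a case analysis over the types of points on a Berkovich curve.

### What is new

The contribution of this paper is the proof. It treats all $F$ and all covers at once and uses none of the tools just listed. It does not assume the Weinstein–Fargues–Fontaine case or Drinfeld's lemma for schemes.

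Its core is a direct proof of the following statement in classical rigid geometry. Fix $d\ge0$, write $z=(t,x_1,\dots,x_d)$, and consider the rigid spaces over $L$

$$Z=\{0<|t|<1,\ |x_i|\le1\}\ \supset\ U=\{0<|t|<1,\ |x_i|<1\}.$$

The rule $\sigma(\sum\gamma_\nu z^\nu)=\sum\gamma_\nu^qz^\nu$ defines an automorphism of $Z$, semilinear over $L$, which preserves $U$.

**Theorem B.** *Let $\mathcal M$ be a $\sigma$-equivariant finite étale $\mathcal O_Z$-algebra. Then the $\mathcal O_U$-module $\mathcal M|_U$ is generated by its $\sigma$-invariant global sections.*

The proof has three steps.

1. Equivariance gives a uniform estimate for extracting $p$-power roots in $\mathcal M$ (§2).
2. That estimate produces enough bounded sections on $U$ (§3).
3. The Schwarz lemma and Lang's theorem approximate bounded sections by linear combinations of invariant ones (§4).

Theorem A then follows by spreading out a cover to a polydisc (§5).

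Several ideas are borrowed. Improving a bound by taking $p$-power roots is the device behind almost purity in characteristic $p$ [GR, Sc12]. Applying Lang's theorem to finite-dimensional spaces of sections follows the proof of Drinfeld's lemma for schemes; see [Ke19, §4.2]. Spreading out is also used in [Ke21]. The étale form of Noether normalization in Lemma 7 is due to Kedlaya [Ke05] and, for affinoids, to Achinger [Ac, Proposition 6.6.1].

### Standard facts used

Besides basic affinoid geometry [BGR], we use four general facts. The last two are needed only in §5.

**(F1) Lang's theorem** [La]. If $V$ is a finite-dimensional $L$-vector space with a bijective $q$-Frobenius-semilinear map $\sigma$, then $V^\sigma\otimes_{\mathbb F_q}L=V$.

**(F2) Bases of Banach spaces** [Sn, §10]. A Banach space over a nonarchimedean field $k$ is topologically isomorphic to a space $c_0(J,k)$ of null families if $k$ is discretely valued, or if the space has a dense subspace of at most countable dimension. In these cases continuous linear forms therefore separate points.

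**(F3) Approximation** ([GR, Proposition 5.4.53]; cf. [Sc12, Lemma 7.5]). Let $(S_i)$ be a filtered system of $t$-adically complete flat $\mathbb F_q[[t]]$-algebras, with completed colimit $S$. The category of finite étale $S[1/t]$-algebras is the colimit of the categories of finite étale $S_i[1/t]$-algebras.

**(F4) Tilting** ([FS, Proposition II.1.17], [Sc17, Lemma 15.6]). The diamond of $X_{L,E}\times_EF$ is $(\operatorname{Spd}L\times_{\mathbb F_q}\operatorname{Spd}F^\flat)/\varphi_L^{\mathbb Z}$. An analytic adic space over $\mathbb Z_p$ and its diamond have the same underlying topological space and the same finite étale covers.

## 2. A uniform estimate

In §§2–4 we fix $\mathcal M$ as in Theorem B, of rank $n\geq1$, and let $W\to Z$ be the corresponding cover. All radii are taken in $|L^\times|\cap(0,1)$. For a closed interval $I$, let $Z_I\subset Z$ be the affinoid $\{|t|\in I\}$, and put $Z_\rho=Z_{[\rho,\rho]}$.

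Since $W$ is reduced, we may regard sections of $\mathcal M$ as $L$-valued functions on the $L$-points of $W$. Thus a section $m$ has a value $m(a)\in L^n$ at each $L$-point $a$ of its domain, and we give $L^n$ the maximum norm. Write $|m|_D$ for the supremum norm over a domain $D$, and put $|m|_\rho=|m|_{Z_\rho}$.

Let $a^q$ be the point obtained by raising the coordinates of $a$ to the $q$-th power. Then $\sigma$ induces a $q$-Frobenius-semilinear ring isomorphism from the fibre at $a$ to the fibre at $a^q$. Hence

$$|(\sigma m)(a^q)|=|m(a)|^q.\tag{1}$$

Let $Q\geq 1$ be a power of $p$. Over an affinoid, write the idempotent of the diagonal in $\mathcal M\otimes_{\mathcal O}\mathcal M$ as a finite sum $\sum_i b_i\otimes b_i'$. Then every section $m$ satisfies

$$m=\sum_i\operatorname{Tr}(m\,b_i^Q)\,(b_i')^Q.\tag{2}$$

For $Q=1$ this can be checked on fibres, where it is clear. The general case follows because the idempotent equals its own $Q$-th power, which is $\sum_i b_i^Q\otimes(b_i')^Q$.

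Let $\alpha$ range over $\{0,\dots,Q-1\}^{d+1}$. Sorting exponents modulo $Q$, we can write each $f\in\mathcal O(Z_I)$ uniquely as $f=\sum_\alpha z^\alpha f_\alpha^Q$. Since $|\cdot|_\rho$ is a Gauss norm on functions,

$$|f_\alpha|_\rho\le\rho^{-1}|f|_\rho^{1/Q}\qquad(\rho\in I).\tag{3}$$

The relative Frobenius of an étale algebra is an isomorphism [St, Tag 0EBS]. So each $m\in\mathcal M(Z_I)$ also has a unique expansion

$$m=\sum_\alpha z^\alpha m_\alpha^Q,\qquad m_\alpha\in\mathcal M(Z_I).$$

By uniqueness, $m\mapsto m_\alpha$ commutes with $\sigma$ and with restriction to smaller intervals.

**Lemma 1.** *There is an integer $c\ge1$ such that, for all $Q$, $\alpha$, $\rho$ and all $m\in\mathcal M(Z_\rho)$,*

$$|m_\alpha|_\rho\le\rho^{-c}\,|m|_\rho^{1/Q}.$$

*Proof.* By (1), replacing $(\rho,m)$ by $(\rho^q,\sigma m)$ raises both sides to the $q$-th power. We may therefore assume that $\rho$ lies in one fixed interval $I=[r^q,r]$. Choose $b_i,b_i'$ over $Z_I$. By (2) and uniqueness of the expansion,

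$$m_\alpha=\sum_i\operatorname{Tr}(m\,b_i^Q)_\alpha\;b_i'.$$

The trace does not increase supremum norms, so (3) gives

$$|m_\alpha|_\rho\le C\rho^{-1}|m|_\rho^{1/Q},\qquad C=\max_i|b_i|_{Z_I}|b'_i|_{Z_I}.$$

Choose $c\geq 1$ with $C\le r^{1-c}$. Since $\rho\le r$, we also have $C\le\rho^{1-c}$. ∎

## 3. Bounded sections

Let $H\subset\mathcal M(U)$ be the $L$-algebra of bounded sections, with norm $\|m\|=|m|_U$.

**Proposition 2.** *For every $a\in U(L)$, the evaluation map $H\to L^n$, $m\mapsto m(a)$, is surjective.*

*Proof.* Exhaust $U$ by affinoids

$$U_j=\{\varepsilon_j\le|t|\le s_j,\ |x_i|\le s_j\}\ni a,$$

where $\varepsilon_j$ decreases strictly to $0$ and $s_j$ increases strictly to $1$. Let $e\in L^n$ be an idempotent. Since idempotents span $L^n$ and $t(a)\ne0$, it suffices to find $g\in H$ with $g(a)=t(a)^ce$.

*Step 1: a solution on each $U_j$, with a bound independent of $j$.* Put $I=[\varepsilon_j,s_j]$. As $Z_I$ is affinoid, there is $m\in\mathcal M(Z_I)$ with $m(a)=e$. Choose $Q$ so large that $|m|_{Z_I}^{1/Q}\le2$, and set

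$$m'=\sum_\alpha(a^\alpha)^{1/Q}\,m_\alpha .$$

Then $m'(a)^Q=\sum_\alpha a^\alpha m_\alpha(a)^Q=e=e^Q$, so $m'(a)=e$. Since $|a^\alpha|\le1$, Lemma 1 shows that $g_j=t^cm'|_{U_j}$ satisfies

$$g_j(a)=t(a)^ce,\qquad|g_j|_{U_j}\le2.\tag{4}$$

*Step 2: a generalized limit.* Let $\Lambda$ be the Banach space of bounded sequences in $L$ modulo null sequences, with norm $\limsup|\cdot|$. A bounded sequence $(y_j)$, defined for all large $j$, has a class $[y_j]\in\Lambda$.

For each $k$, choose $b_i,b_i'$ as in (2) over $U_{k+1}$. For $j>k$, expand $\operatorname{Tr}(g_jb_i)$ as a Laurent series on $U_{k+1}$. This gives

$$g_j=\sum_{i,\nu}\gamma^{(k)}_{i\nu j}\,z^\nu b_i',\qquad |\gamma^{(k)}_{i\nu j}|\,|z^\nu|_{U_{k+1}}\le2|b_i|_{U_{k+1}},\tag{5}$$

where $\nu\in\mathbb Z\times\mathbb N^d$. The ratio $|z^\nu|_{U_k}/|z^\nu|_{U_{k+1}}$ tends to $0$ as $\nu$ leaves finite sets. Hence on $U_k$ the series in (5) converges uniformly in $j$.

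Let $\Lambda_0\subset\Lambda$ be the closed span of $[1]$ and the countably many classes $[\gamma^{(k)}_{i\nu j}]$, one for each triple $(k,i,\nu)$. By (F2) there is a continuous linear form $\lambda:\Lambda_0\to L$ with $\lambda([1])=1$. By (5), the series

$$g^{(k)}=\sum_{i,\nu}\lambda\big([\gamma^{(k)}_{i\nu j}]\big)\,z^\nu b_i'$$

converges in $\mathcal M(U_k)$. For $w\in W(L)$ above $U_k$, uniform convergence shows that $[g_j(w)]\in\Lambda_0$ and that

$$g^{(k)}(w)=\lambda\big([g_j(w)]\big).$$

The right side does not depend on $k$, so the $g^{(k)}$ glue to a section $g\in\mathcal M(U)$. The same formula and (4) give $\|g\|\le2\|\lambda\|$ and $g(a)=t(a)^ce$. ∎

## 4. Invariant sections

For a radius $s$, let $\|m\|_s$ be the supremum norm over the part of $U$ where all coordinates have absolute value at most $s$. We filter $H$ by order of vanishing at the origin:

$$H_k=\{m\in H:\ \|m\|_s=O(s^k)\text{ as }s\to0\}.$$

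By (1), $\sigma$ acts bijectively on $H$, with $\|\sigma m\|=\|m\|^q$ and $\|\sigma m\|_{s^q}=\|m\|_s^q$. In particular $\sigma(H_k)=H_k$.

**Lemma 3** (Schwarz lemma). *An element $m\in H$ lies in $H_k$ if and only if*

$$\|m\|_s\le s^k\|m\|\quad\text{for all }s.\tag{6}$$

*Consequently $H_k$ is closed in $H$, and $\bigcap_kH_k=0$. Moreover, $H/H_k$ is finite-dimensional over $L$.*

*Proof.* By the Cauchy estimates, a bounded function $f$ on $U$ involves no negative powers of $t$. So it is a power series $\sum\gamma_\nu z^\nu$, with

$$\|f\|=\sup_\nu|\gamma_\nu|,\qquad\|f\|_s=\max_\nu|\gamma_\nu|s^{|\nu|}.$$

In particular $\|\cdot\|_s$ is multiplicative on such functions.

Let $T^n+\chi_1T^{n-1}+\dots+\chi_n$ be the characteristic polynomial of $m\in H$. Its roots at a point $a$ are the entries of $m(a)$, so $|m(a)|=\max_i|\chi_i(a)|^{1/i}$. Thus the $\chi_i$ are bounded, and

$$\|m\|=\max_i\|\chi_i\|^{1/i},\qquad\|m\|_s=\max_i\|\chi_i\|_s^{1/i}.\tag{7}$$

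If $m\in H_k$, then $\|\chi_i\|_s=O(s^{ik})$, so $\chi_i$ has no terms of degree less than $ik$. Hence $\|\chi_i\|_s\le s^{ik}\|\chi_i\|$, which gives (6). The converse and the two consequences are immediate.

For the last assertion, use Proposition 2 to choose $h_1,\dots,h_n\in H$ whose values at some point form a basis of the fibre. Then $\Delta=\det(\operatorname{Tr}(h_ih_j))$ is a nonzero bounded power series. Let $\delta$ be its order at the origin. Cramer's rule gives elements $h_i^*\in H$ such that

$$\Delta m=\sum_i\operatorname{Tr}(mh_i)\,h_i^*\qquad(m\in H).$$

Indeed, this holds where $\Delta\ne0$, and hence everywhere. By (7) and multiplicativity, $\|\Delta m\|_s=\|\Delta\|_s\|m\|_s$. So there is a constant $C$ with

$$\|m\|_s\le Cs^{-\delta}\max_i\|\operatorname{Tr}(mh_i)\|_s.$$

Therefore $m\in H_k$ whenever the $n$ power series $\operatorname{Tr}(mh_i)$ have no terms of degree less than $k+\delta$. This is a finite set of linear conditions on $m$. ∎

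Put $V_k=H/H_k$, with the quotient norm.

**Lemma 4.** *The space $V_k$ has an orthonormal basis consisting of images of $\sigma$-invariant elements of $H$.*

*Proof.* By (F1), $V_k$ has a basis $(v_i)$ of invariant vectors. The quotient norm satisfies $\|\sigma v\|=\|v\|^q$. All norms on $V_k$ are equivalent, so there is a constant $C$ such that, for all $v=\sum\mu_iv_i$ and all $N\ge 0$,

$$C^{-1}\max_i|\mu_i|^{q^N}\le\|\sigma^Nv\|=\|v\|^{q^N}\le C\max_i|\mu_i|^{q^N}.$$

Taking $q^N$-th roots and letting $N\to\infty$ gives $\|v\|=\max_i|\mu_i|$. So the basis is orthonormal.

It remains to lift a given $v\in V_k^\sigma$ to $H^\sigma$. Each map $V_{j+1}^\sigma\to V_j^\sigma$ is surjective, because by (F1) it becomes so after tensoring with $L$. Extend $v$ to a compatible sequence of invariant vectors in the $V_j$, for $j\ge k$. An invariant vector has norm $0$ or $1$, so these vectors have representatives $m_j\in H$ with $\|m_j\|\le2$. By (6),

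$$\|m_{j+1}-m_j\|_s\le2s^j.$$

Thus $(m_j)$ is uniformly Cauchy on every affinoid of $U$. Reduced affinoid algebras are complete for the supremum norm, so it converges to some $m\in\mathcal M(U)$. We have $\|m\|\le2$ and $\|m-m_j\|_s\le2s^j$. Hence $m\in H$, and $m\equiv m_j\pmod{H_j}$ for all $j\ge k$. So $m$ lifts $v$, and $\sigma m-m\in\bigcap_jH_j=0$. ∎

**Proof of Theorem B.** Fix $a\in U(L)$ and a radius $s$ bounding the absolute values of its coordinates. Let $m\in H$ and $k\ge1$. By Lemma 4 there are finitely many $m_i\in H^\sigma$ and $\mu_i\in L$ with

$$|\mu_i|\le\|m\|,\qquad m-\sum_i\mu_im_i\in H_k.$$

Invariance forces $\|m_i\|\le1$. So (6) gives

$$\Big|m(a)-\sum_i\mu_im_i(a)\Big|\le s^k\|m\|.$$

Let $k\to\infty$. Since subspaces of $L^n$ are closed, $m(a)$ lies in the $L$-span of the values of $H^\sigma$ at $a$. By Proposition 2, this span is the whole fibre. This holds at every $L$-point of $U$, so $H^\sigma$ generates $\mathcal M|_U$ by Nakayama's lemma. ∎

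## 5. Proof of Theorem A

Put $K=F^\flat$, a complete algebraically closed field of characteristic $p$, and choose a nonzero $t$ in the maximal ideal $\mathfrak m_K$ of its valuation ring. By (F4), replacing $(E,F)$ by $(\mathbb F_q((t)),K)$ does not change the assertion. So from now on

$$E=\mathbb F_q((t))\subset K,\qquad\mathcal O_E=\mathbb F_q[[t]].$$

In this case $X_{L,E}=Y/\sigma^{\mathbb Z}$, where $Y=\{0<|t|<1\}$ is the punctured disc over $L$.

Let $A$ be either $K$ or an $E$-affinoid algebra. Put $Y_A=Y\times_E\operatorname{Spa}A$ and $X_A=Y_A/\sigma^{\mathbb Z}$, with $\sigma$ acting trivially on $A$. For $A=E\langle x_1,\dots,x_d\rangle$, the space $Y_A$ with its automorphism $\sigma$ is exactly $Z$. Theorem A concerns $X_K$.

Let $R_I$ be the ring of the annulus $\{|t|\in I\}\subset Y$. The part of $Y_A$ above this annulus is affinoid, with ring

$$R_I\widehat\otimes_EA=(R_I^\circ\otimes_{\mathcal O_E}A_0)^\wedge[1/t].$$

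Here $A_0$ is any open bounded $\mathcal O_E$-subalgebra of $A$, and the completion is $t$-adic. This ring is $L$-affinoid if $A$ is $E$-affinoid, and it is perfectoid if $A=K$.

Fix a radius $r$. Let $u,v:R_{[r^q,r]}\to R_{[r^q,r^q]}$ be, respectively, restriction to $|t|=r^q$, and restriction to $|t|=r$ followed by $\sigma$. We use the same letters for their base changes to $A$. The space $X_A$ is obtained by gluing the two ends of the part of $Y_A$ above $[r^q,r]$. Consequently:

* $\mathcal O(X_A)$ is the equalizer of $u$ and $v$ on $R_{[r^q,r]}\widehat\otimes_EA$.
* A finite étale cover of $X_A$ is a finite étale $R_{[r^q,r]}\widehat\otimes_EA$-algebra $M$ together with an isomorphism $u^*M\cong v^*M$.

**Lemma 5.** *We have $\mathcal O(X_K)=K$. In particular, $X_K$ is connected.*

*Proof.* The equalizer of $u$ and $v$ on $R_{[r^q,r]}$ consists of the convergent Laurent series with coefficients in $\mathbb F_q$, so it is $E$. By (F2), $K\cong c_0(J,E)$ as an $E$-Banach space, and hence $R_I\widehat\otimes_EK\cong c_0(J,R_I)$. The equalizer over $K$ is therefore $c_0(J,E)\cong K$. ∎

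Call $(A,\xi)$ a *chart* if

$$A=E\langle x_1,\dots,x_d,y_1,\dots,y_l\rangle/(y_j-f_j(x))_{j}$$

for some polynomials $f_j\in E[x]$, and $\xi:A\to K$ is a continuous $E$-algebra map sending every $x_i$ and $y_j$ into $\mathfrak m_K$.

**Lemma 6.** *Every finite étale cover of $X_K$ is the pullback of a finite étale cover of $X_A$ for some chart $(A,\xi)$.*

*Proof.* Let $P=E[x_b:b\in\mathfrak m_K]$ be a polynomial ring, and define $\xi:P\to K$ by $x_b\mapsto b$. Put

$$K_0=\mathbb F_q+\mathfrak m_K,\qquad P_0=\xi^{-1}(K_0).$$

Then $K_0$ is an open bounded $\mathcal O_E$-subalgebra of $K$. The map $P_0\to K_0$ is surjective, and its kernel is an $E$-vector space, hence $t$-divisible. So $K_0$ is the $t$-adic completion of $P_0$.

The ring $P_0$ is the filtered union of its subrings $\mathcal O_E[x_{b_1},\dots,x_{b_d},f_1,\dots,f_l]$, where $f_j\in E[x_{b_1},\dots,x_{b_d}]$ and $\xi(f_j)\in\mathfrak m_K$. If $A_0$ is the $t$-adic completion of such a subring, then $A=A_0[1/t]$, with the map induced by $\xi$, is a chart.

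It follows that, for each $I$, the ring $(R_I^\circ\otimes_{\mathcal O_E}K_0)^\wedge$ is the completed colimit of the flat $\mathcal O_E$-algebras $(R_I^\circ\otimes_{\mathcal O_E}A_0)^\wedge$. Apply (F3) with $I=[r^q,r]$ to descend the algebra $M$ defining the cover. Then apply it with $I=[r^q,r^q]$ to descend the isomorphism $u^*M\cong v^*M$. ∎

**Lemma 7.** *For every chart $(A,\xi)$ there is a finite étale map $E\langle T_1,\dots,T_d\rangle\to A$ such that each $T_i$ maps into $\mathfrak m_K$ under $\xi$.*

*Proof.* The algebra $A$ is the ring of a nonempty Weierstrass domain in the $d$-dimensional polydisc. So it is smooth of pure dimension $d$, and $dx_1,\dots,dx_d$ is a basis of its module of continuous differentials.

Consider finite maps $E\langle T_1,\dots,T_N\rangle\to A$, with $N\ge d$, such that every $T_i$ maps into $\mathfrak m_K$ and the images of $dT_1,\dots,dT_d$ form a basis of the differentials. The given presentation of $A$ is one such map. We show that $N$ can be lowered whenever $N>d$.

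If $N>d$, then for dimension reasons the kernel contains an element $g$ of Gauss norm $1$. Let $h$ be a multiple of $p$ exceeding the total degree of the reduction $\bar g\in\mathbb F_q[T_1,\dots,T_N]$. Change coordinates by

$$T_i'=T_i-T_N^{h^i}\qquad(i<N).$$

A monomial $T^\nu$ of $\bar g$ becomes a monic polynomial in $T_N$ of degree $\nu_N+\sum_{i<N}\nu_ih^i$, and these degrees are distinct. So $g$ is distinguished in $T_N$. By Weierstrass division, $A$ is finite over $E\langle T_1',\dots,T_{N-1}'\rangle$. The $T_i'$ still map into $\mathfrak m_K$, and $dT_i'=dT_i$ because $p\mid h$.

We thus reach $N=d$. The map is then finite, and it is étale by the Jacobian criterion. ∎

**End of the proof.** Let $\mathcal W\to X_K$ be a finite étale cover. By Lemma 6 it is the pullback of a cover $\mathcal W_A\to X_A$ for some chart $(A,\xi)$. Let $S=E\langle T_1,\dots,T_d\rangle\to A$ be the map from Lemma 7. The composite

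$$\mathcal W_A\to X_A\to X_S=Z/\sigma^{\mathbb Z}$$

is finite étale, say of degree $n$. It corresponds to an equivariant algebra $\mathcal M$ as in Theorem B.

Put $\mathcal W'=\mathcal W_A\times_{X_S}X_K$. The map $\xi$ gives a section of the finite étale map $X_A\times_{X_S}X_K\to X_K$, and $\mathcal W$ is the preimage of this section in $\mathcal W'$. So $\mathcal W$ is open and closed in $\mathcal W'$. As $X_K$ is connected, it suffices to split $\mathcal W'$.

Since $\xi(T_i)\in\mathfrak m_K$, there is $N\geq1$ with $|\xi(T_i)|^N\le|t|$ for all $i$. Hence the equivariant map $Y_K\to Y_S=Z$ factors through $U$. Invariant sections of $\mathcal M|_U$ therefore pull back to global sections of the finite étale $\mathcal O_{X_K}$-algebra $\mathcal M'$ defining $\mathcal W'$. By Theorem B, they generate $\mathcal M'$.

Choose global sections $m_1,\dots,m_n$ of $\mathcal M'$ that form a basis at one point. Their discriminant $\det(\operatorname{Tr}(m_im_j))$ is nonzero at that point, and it lies in $\mathcal O(X_K)=K$. So it is a unit, and the $m_i$ form a basis everywhere.

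By Lemma 5 again, the $K$-algebra $D=\Gamma(X_K,\mathcal M')$ equals $\bigoplus_iKm_i$, and $\mathcal M'=D\otimes_K\mathcal O_{X_K}$. The trace form of $D$ is nondegenerate, so $D$ is étale over $K$. Since $K$ is algebraically closed, $D\cong K^n$. Thus $\mathcal W'$ splits completely, and so does $\mathcal W$. ∎

## References

[Ac] P. Achinger, *Wild ramification and $K(\pi,1)$ spaces*, Invent. Math. 210 (2017), 453–499.

[BGR] S. Bosch, U. Güntzer and R. Remmert, *Non-Archimedean Analysis*, Grundlehren 261, Springer, 1984.

[FF] L. Fargues and J.-M. Fontaine, *Courbes et fibrés vectoriels en théorie de Hodge $p$-adique*, Astérisque 406 (2018).

[FS] L. Fargues and P. Scholze, *Geometrization of the local Langlands correspondence*, arXiv:2102.13459.

[GR] O. Gabber and L. Ramero, *Almost Ring Theory*, Lecture Notes in Math. 1800, Springer, 2003.

[Ke05] K. S. Kedlaya, *More étale covers of affine spaces in positive characteristic*, J. Algebraic Geom. 14 (2005), 187–192.

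[Ke19] K. S. Kedlaya, *Sheaves, stacks, and shtukas*, in *Perfectoid Spaces: Lectures from the 2017 Arizona Winter School*, Math. Surveys Monogr. 242, Amer. Math. Soc., 2019.

[Ke21] K. S. Kedlaya, *Simple connectivity of Fargues–Fontaine curves*, Ann. H. Lebesgue 4 (2021), 1203–1233; arXiv:1806.11528.

[La] S. Lang, *Algebraic groups over finite fields*, Amer. J. Math. 78 (1956), 555–563.

[Sc12] P. Scholze, *Perfectoid spaces*, Publ. Math. IHÉS 116 (2012), 245–313.

[Sc17] P. Scholze, *Étale cohomology of diamonds*, arXiv:1709.07343.

[Sn] P. Schneider, *Nonarchimedean Functional Analysis*, Springer, 2002.

[St] The Stacks Project Authors, *The Stacks Project*.

[SW] P. Scholze and J. Weinstein, *Berkeley Lectures on $p$-adic Geometry*, Ann. of Math. Studies 207, Princeton Univ. Press, 2020.

[We] J. Weinstein, *$\operatorname{Gal}(\overline{\mathbf Q}_p/\mathbf Q_p)$ as a geometric fundamental group*, Int. Math. Res. Not. (2017), 2964–2997.
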